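# GLOBAL EXPONENTIAL STABILITY OF FREEWAYS UNDER ALINEA RAMP METERING

Claude

*Autonomous unpublished manuscript*

**Abstract**

We prove a global stability theorem for the ramp metering regulator ALINEA. It covers any number of independent regulators on a discrete-time freeway model with nonlinear fundamental diagrams, capacity drop, spillback and unknown merging priorities. One inequality per cell is necessary for robust global exponential stability of the uncongested equilibrium. The same inequalities are sufficient when every loop is overdamped and the cells preceding each metered ramp satisfy explicit local conditions, including a minimum length. The gain bound is optimal. The length condition cannot be omitted, since two regulators in series can produce recurrent breakdown at arbitrarily small gains. Without capacity drop, stabilizing gains exist for every ramp spacing.

## 1. Introduction

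ALINEA [10] is a widely deployed ramp metering strategy. Each on-ramp integrates the difference between a set point and the density at its own merge, using neither a model nor communication. Its theory lags far behind its use. Karafyllis, Kontorinaki and Papageorgiou constructed globally exponentially stabilizing feedback laws for general freeway models [6], with adaptive [7] and network [9] extensions. Those laws are centralized and model-based, and the field regulator that serves as a benchmark in [6] is assessed there by simulation only.

The existing stability results for ALINEA and its PI version concern a single location. Necessary conditions and sector-type sufficient conditions for one cell are given in [8]. One merge with capacity drop is analyzed in [4], and mild traffic conditions are treated in [1]. For the multi-cell Cell Transmission Model (CTM) [2], the open-loop behavior is described in [5], closed-loop equilibria are studied in [12], and an idealized substitute for ALINEA is analyzed in [13]. Pitfalls of local metering at two successive ramps are illustrated by simulation in [11]. We know of no global stability theorem for ALINEA on a multi-cell freeway with spillback, even with one ramp.

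This work provides such a theorem for the unmodified regulator, in the modeling framework of [6]. There are three contributions:

- an exact criterion for the absence of congested equilibria, and a proof that it implies robust global exponential stability under explicit conditions that do not depend on the number of ramps;
- a proof that, without capacity drop, the regulators can be tuned for global stability at any spacing;
- counterexamples showing that the gain bound is optimal and that the spacing condition cannot be omitted.

The sufficient conditions are not merely asymptotic. In Section 4 they certify an arbitrarily long three-lane corridor with 2 km between merges, operated at 96% of capacity under a 10% capacity drop.

**Definitions and Notation.** We write $[z]_+=\max(0,z)$, and a superscript $+$ denotes the value at the next time step. Let $S$ and $\mathcal D$ be compact sets, let $\Phi$ be continuous, and consider

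$$X^+=\Phi(d,X),\qquad X\in S,\ d\in\mathcal D. \tag{1.1}$$

**Definition 1.1:** *A point $X^*$ is Robustly Globally Exponentially Stable (RGES) if there are $M,\alpha>0$ such that $|X(t)-X^*|\le Me^{-\alpha t}|X(0)-X^*|$ for all $t\ge0$, all initial states and all sequences $d$.*

**Definition 1.2:** *An entire solution is a sequence $X(t)\in S$, $t\in\mathbb Z$, that satisfies (1.1) for some sequence $d$.*

**Lemma 1.3:** *Suppose that, near an equilibrium $X^*$, the map $\Phi$ is $C^1$ and independent of $d$, and that its Jacobian at $X^*$ has spectral radius less than 1. If $X\equiv X^*$ is the only entire solution, then $X^*$ is RGES.*

**Proof:** This is a standard compactness argument; compare [7, Lemma 2.2]. In a suitable norm, $\Phi$ is a contraction on an open ball $U$ around $X^*$. Suppose that some solutions lie outside $U$ at times $t_i\to\infty$. Shifting $t_i$ to $0$ and taking a diagonal subsequence gives an entire solution with $X(0)\notin U$, which is impossible. Hence all solutions enter $U$ by a common time. Initial states outside $U$ are bounded away from $X^*$, so the estimate follows. ◁

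## 2. Freeway Model and Main Results

### *2.I. The Closed-Loop Model*

The freeway has $n\ge1$ cells. Cell $i$ holds $x_i\in[0,a_i]$ vehicles and has attempted external inflow $u_i\ge0$, demand function $f_i$, and supply function $g_i(z)=\min(q_i,c_i(a_i-z))$ with $c_i\in(0,1]$. Omitting arguments and setting $f_0=0$, the model of [6] is

$$x_i^+=x_i-F_i+\min(g_i,O_i),\qquad O_i=f_{i-1}+u_i, \tag{2.1}$$

$$F_{i-1}=(1-d_i)\min\big(f_{i-1},[g_i-u_i]_+\big)+d_i\min(f_{i-1},g_i),\qquad F_n=f_n. \tag{2.2}$$

Here $F_i$ is the outflow of cell $i$ and $O_i$ is the flow offered to it. The priorities $d_i(t)\in[0,1]$ are unknown and may vary with time.

Off-ramps are included through a change of units. If cell $j$ has exit rate $p_j<1$, divide all densities and flows of cell $i$ by $\prod_{j<i}(1-p_j)$. This gives (2.1), (2.2) and changes neither slopes nor regulator gains.

We say that cell $i$ *blocks* if $O_i>g_i$. If it does not block, then $F_{i-1}=f_{i-1}$. In all cases the admitted external inflow lies in $[0,u_i]$, and

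$$\min(f_{i-1},g_i-u_i)\le F_{i-1}\le f_{i-1}. \tag{2.3}$$

We assume the following throughout. Both examples of [6] satisfy it.

**(H)** *The function $f_i$ is continuous and $f_i(0)=0$. For some $\delta_i\in(0,a_i)$, it is $C^1$ with $0<f_i'\le1$ on $[0,\delta_i)$ and non-increasing on $[\delta_i,a_i]$. The capacity $\bar f_i=f_i(\delta_i)$ and the discharge flow $\nu_i=f_i(a_i)$ satisfy $0<\nu_i\le\bar f_i\le q_i\le c_i(a_i-\delta_i)$. Moreover, $f_i(z)\le g_i(z)$ whenever $f_i(z)>\nu_i$.*

Cell $i$ has a *capacity drop* if $\nu_i<\bar f_i$.

The cells $m_1<\dots<m_N$ are metered, and all other inflows are constant. At a metered cell $m$ we have $u_m=r$, where $r\in[b,\bar r]$, $b\ge0$, is generated by ALINEA:

$$r^+=\max\Big(b,\min\big(\bar r,\ r+K(\hat x-x_m^+)\big)\Big). \tag{2.4}$$

Each regulator has its own limits $b,\bar r$, gain $K>0$ and set point $\hat x\in(0,\delta_m)$. We add the index $k$ only when it is needed. The closed loop has the form (1.1), with $X=(x,r_1,\dots,r_N)$.

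### *2.II. Main Results*

Define the nominal flows by $\varphi_0=0$, by $\varphi_i=\varphi_{i-1}+u_i$ at unmetered cells, and by $\varphi_m=f_m(\hat x)$ at metered cells. We assume that the set points are attainable:

$$0<\varphi_i<\bar f_i\ \text{ for all } i,\qquad b<r^*:=\varphi_m-\varphi_{m-1}<\bar r\ \text{ for all metered } m.$$

The *uncongested equilibrium* $X^*$ is given by $f_i(x_i^*)=\varphi_i$, $x_i^*<\delta_i$ and $r=r^*$. The central condition is the following.

**(S)** *$\varphi_i<\nu_i$ at every unmetered cell, and $\varphi_{m-1}+b<\nu_m$ at every metered cell.*

It allows $\varphi_m>\nu_m$, which is the situation that ramp metering is designed for.

**Proposition 2.1:** *$X^*$ is the only equilibrium of the closed loop (for constant $d$) if and only if (S) holds. In particular, (S) is necessary for RGES, whatever the gains.*

This is the multi-cell counterpart of the necessary conditions in [8]. For sufficiency we use the gain bound

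$$0<K\le\big(1-\sqrt{1-\ell}\big)^2,\qquad \ell:=\min_{[0,\hat x]}f_m'. \tag{2.5}$$

For a linear free-flow branch, (2.5) says that the poles of the isolated loop are real and non-negative.

An *approach* of the metered cell $m$ is a string of unmetered cells $p,\dots,m-1$, non-empty unless $m=1$, in which every cell $j$ satisfies:

**(A)** *Either cell $j$ has no capacity drop, or $\nu_j+u_{j+1}+\dots+u_{m-1}+b>\varphi_m$.*

Under (S), define the following constants for a regulator and its approach:

$$\lambda=\min(\nu_m,\varphi_m),\qquad \sigma=\min\Big(\lambda-\varphi_{m-1}-b,\ \min_{p\le j<m}(\nu_j-\varphi_j)\Big),\qquad \Delta=\varphi_{m-1}+\sigma+\bar r-\lambda,$$

$$s(z)=[\lambda+\Delta-g_m(z)]_+,\qquad \Gamma=\max_{z\ge\hat x,\ g_m(z)\ge\lambda}\ \frac{s(z)}{z-f_m(z)+g_m(z)-\hat x}.$$

Both $\sigma$ and $\Delta$ are positive, and the denominator is at least $q_m-\varphi_m>0$. Let $J$ be the least positive integer with $(1-\ell)^J\big(1+\ell\hat x/(q_m-\varphi_m)\big)<1$, and set

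$$B=J\,s(\hat x)+\Delta+\frac{\Gamma\Delta}{2K},\qquad H=\max_t\ \mathbb P(G_p+\dots+G_{m-1}=t). \tag{2.6}$$

Here the $G_j$ are independent geometric variables on $\{1,2,\dots\}$ with success probabilities $c_j$. The number $B$ will bound the vehicles held back while the regulator winds down. The number $H$ measures how much of this disturbance reaches cell $p$.

**Theorem 2.2:** *Suppose that (S) holds. Suppose that every regulator satisfies (2.5) and has an approach for which either $p=1$ or*

$$HB<\sigma. \tag{2.7}$$

*Then $X^*$ is RGES for the closed loop (2.1), (2.2), (2.4).*

Three points deserve mention.

- Each regulator is tested separately. Cells outside the approaches may have any capacity drop compatible with (S).
- With one regulator and $p=1$ there is no length condition. Under (2.5) and (A), the equilibrium is then RGES if and only if (S) holds.
- If the approach has $L\ge2$ cells and all $c_j\le c<1$, then $H\le\pi c/\sqrt{8L(1-c)}$ (Remark 3.1). Thus (2.7) holds for every sufficiently long homogeneous approach, and (S) is again necessary and sufficient.

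The next result has no length condition. It covers, in particular, every model without capacity drop, for which (S) holds automatically.

**Theorem 2.3:** *Suppose that (S) holds and that no cell upstream of $m_N$ has a capacity drop. Let $K_N$ satisfy (2.5). If $K_{N-1},\dots,K_1$ are chosen successively, each sufficiently small, then $X^*$ is RGES.*

Closing integral loops one at a time with small gains is a classical idea for linear plants [3].

The proof of Theorem 2.2 uses no Lyapunov function. It examines an entire solution in two passes. The first pass moves upstream and shows that no regulator is ever denied its nominal outflow. The second moves downstream and shows that each regulator is at equilibrium. The key fact is that a discharging queue delivers a non-increasing flow, and an overdamped regulator cannot overshoot in response to such a flow.

## 3. Proof of Main Results

We say that cell $i$ is *served at level $y$* if $F_i\ge\min(f_i,y)$ at all times considered. We first list five consequences of (H). Properties (C2)–(C5) are proved in the Appendix. They hold for arbitrary constant unmetered inflows.

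**(C1)** *The maps $z-f_i(z)$ and $z+g_i(z)$ are non-decreasing, and $g_i=q_i$ on $[0,\delta_i]$. Hence, if cell $i$ blocks, then $x_i^+\ge z-f_i(z)+q_i$ for every $z\le\min(x_i,\delta_i)$.*

This is immediate from (H) and (2.1).

**(C2)** *Let $0<y\le\nu_i$ and $e=[y-g_i(x_i)]_+$. If $F_i\ge\min(f_i,y-\beta)$ with $\beta\ge0$, then $e^+\le(1-c_i)e+c_i\beta$.*

**(C3)** *Let cells $i,\dots,j$ be unmetered, and let $y_l=y_{l-1}+u_l$ satisfy $0\le y_l<y_l+\varepsilon\le\nu_l$ for $i\le l\le j$. Consider a solution defined for all $t\le t_1$, with $t_1\le\infty$, on which cell $j$ is served at level $y_j+\varepsilon$. Then every cell $l=i-1,\dots,j$ is served at level $y_l+\varepsilon$. If also $O_i\equiv y_i$, then each of $x_i,\dots,x_j$ is constant, with $f_l(x_l)=y_l$ and $x_l<\delta_l$.*

Now fix a regulator with an approach, and write $x=x_m$ and $D=f_{m-1}(x_{m-1})$. For approach cells put

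$$\Lambda_j=\varphi_m-b-(u_{j+1}+\dots+u_{m-1})+\varepsilon_0,\qquad \tilde f_j=\min(f_j,\Lambda_j).$$

In every application below, $\Lambda_j>0$. By (A), a small $\varepsilon_0>0$ makes every $\tilde f_j$ non-decreasing. Define

$$T_j=\min(\bar f_j,\Lambda_j,O_j),\qquad w_j=[T_j-\tilde f_j(x_j)]_+ .$$

Thus $w_j>0$ indicates that cell $j$ is still filling up. Note that $w_j=0$ if $x_j\ge\delta_j$. If $m=1$, we set $D=w_0=0$.

**(C4)** *There are non-decreasing functions $h_j$, with $h_j(0)=0$ and $h_j(w)<w$ for $w>0$, such that:*

*(a) If cell $j$ blocks, then $w_j^+\le h_j(w_j)$. Otherwise $w_j^+\le h_j(w_j)+[T_j^+-T_j]_+$, and for $j>p$ the last term is at most $w_{j-1}$.*

*(b) If $w_{m-1}=0$, cell $m$ does not block and $O_m\le\varphi_m$, then $D^+\le D$.*

*(c) On an entire solution with constant $O_p$, all $w_j$ vanish identically.*

Next let $\mu=1-\sqrt{1-\ell}$ and $\kappa=\mu-K$. Under (2.5) we have $\mu(1-\mu)\le\kappa\le\ell$. Put

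$$V=O_m-\varphi_m+\kappa[\hat x-x]_+ ,$$

and call a state *calm* if $x\le\hat x$ and $V\le0$. Cell $m$ does not block in a calm state.

**(C5)** *Assume (2.5), and let cell $m$ be served at level $\varphi_m$.*

*(a) If $x,x^+\le\hat x$ and cell $m$ does not block, then $V^+\le(1-\mu)V+D^+-D$.*

*(b) Suppose that $w_{m-1}=0$ or that cell $m$ blocks. If the state is calm, or if $x^+\le\hat x<x$, then the next state is calm.*

*(c) If $x\le\hat x$ and the state is not calm, then $x^+>x$.*

**Proof of Theorem 2.2:** Near $X^*$ no cell blocks and no regulator saturates. The Jacobian is block triangular. An unmetered cell contributes the eigenvalue $1-f_i'(x_i^*)\in[0,1)$. A metered cell contributes the roots of

$$\zeta^2-(2-v-K)\zeta+1-v,\qquad v=f_m'(\hat x). \tag{3.1}$$

These lie inside the unit circle because $v,K\in(0,1]$. By Lemma 1.3, it remains to show that every entire solution equals $X^*$. We use two claims, proved in the Appendix. Both concern a regulator that satisfies (2.5) and has an approach.

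**(Claim 1):** *Assume (S) and $m>1$. On every entire solution on which cell $m$ is served at level $\varphi_m$, we have $g_p(x_p)\ge\varphi_p+\sigma-HB$.*

**(Claim 2):** *Let $y_j=y_{j-1}+u_j<\nu_j$ on the approach, and let $y_{m-1}+b<\lambda$. Consider an entire solution on which $O_p\equiv y_p$ and cell $m$ is served at level $\varphi_m+\varepsilon$, with $\varepsilon>0$. Then $x_p,\dots,x_m$ are constant and subcritical, $f_j(x_j)=y_j$ on the approach,*

$$r\equiv\min(\bar r,\varphi_m-y_{m-1}),\qquad f_m(x_m)=y_{m-1}+r.$$

*For $m=1$, take $y_0=0$ and omit the hypothesis on $O_p$.*

Choose $\varepsilon>0$ with $\varphi_i+\varepsilon\le\nu_i$ at unmetered cells, and $\varepsilon\le\sigma-HB$ for each approach with $p>1$. Fix an entire solution.

*First pass.* We show by backward induction that every cell $i$ outside the approaches is served at level $\varphi_i+\varepsilon$. This holds for $i=n$. For $i<n$, cell $i+1$ is unmetered. If it lies outside the approaches, apply (C3). Otherwise it is the first cell $p$ of the approach of some metered cell $m$. Cell $m$ is served at level $\varphi_m$ by the induction hypothesis. Claim 1 gives $g_p\ge\varphi_p+\varepsilon$, and (2.3) gives the assertion for $i$.

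*Second pass.* Suppose that all cells before cell $i$ are at their equilibrium values for all $t$. If $i$ is unmetered and outside the approaches, (C3) gives $x_i\equiv x_i^*$. If $i$ starts an approach, or if $i=1$ is metered, apply Claim 2 with $y_j=\varphi_j$. It shows that the approach, its metered cell and the regulator are at equilibrium. By induction, $X\equiv X^*$. ◁

**Proof of Proposition 2.1:** Suppose that (S) fails at an unmetered cell $i$. Let $z$ be the smallest density above $\delta_i$ with $f_i(z)=\varphi_i$. By (H) and continuity, $g_i(z)\ge\varphi_i$. Replacing $x_i^*$ by $z$ therefore gives a second equilibrium.

If (S) fails at a metered cell $m$, take $r=b$ and choose $x_m>\delta_m$ in the same way, with $f_m(x_m)=\varphi_{m-1}+b$. Keep the upstream cells at their nominal values. Put the downstream cells in free flow, with each regulator supplying its nominal flow minus the incoming flow, truncated at $\bar r$. This is again a second equilibrium.

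Conversely, assume (S) and consider an equilibrium. For small $\varepsilon$, backward induction shows that every cell $i$ is served at level $\varphi_i+\varepsilon$. At unmetered cells the induction step is (C3). At a metered cell that does not block, it is trivial. If a metered cell blocks, then $x_m>\hat x$ by (C1), so $r=b$. Since $g_m\ge\lambda$ by (C2), the step follows from (2.3) and $\lambda-b>\varphi_{m-1}$.

Now move downstream, using (C3) at unmetered cells. At a metered cell, $x_m>\hat x$ would give $r=b$ and an inflow below $\lambda\le F_m$. Likewise $x_m<\hat x$ would give $r=\bar r$ and an inflow above $\varphi_m>F_m$. Hence $x_m=\hat x$ and $r=r^*$. ◁

**Proof of Theorem 2.3:** Fix $\varepsilon>0$ with $\varphi_j+\varepsilon<\nu_j$ for all $j\ne m_N$, and with $\varphi_{m-1}+b+\varepsilon<\lambda$ at all metered cells. Let $\Sigma_k(\rho)$ be the system in which the first $k-1$ regulators are replaced by constant rates $\rho_l\in[b_l,\bar r_l]$. In this system, cells $1,\dots,m_k-1$ form an approach. Put $y_j=u_1+\dots+u_j$ for $j<m_k$, and let $P_k$ be the compact set of those $\rho$ for which $y_j\le\varphi_j+\varepsilon$ for all $j<m_k$.

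We prove by backward induction that the gains can be chosen so that:

$(*_k)$ *For every $\rho\in P_k$, every entire solution of $\Sigma_k(\rho)$ is constant, with $x_j<\delta_j$ and $O_j<q_j$ for all $j$.*

Statement $(*_N)$ follows from (C3) and Claim 2. Assume $(*_{k+1})$, write $m=m_k$, and consider an entire solution of $\Sigma_k(\rho)$. By (C4)(c), all $w_j$ vanish, so $f_j(x_j)\ge y_j$ by induction on $j<m$. Put $r^\sharp=\varphi_m-y_{m-1}+\varepsilon/2$, which exceeds $b$. While $r_k\ge r^\sharp$, (C1) gives

$$x_m^+\ge\min(x_m,\hat x)+\varepsilon/2 .$$

After $T=\lceil2\hat x/\varepsilon\rceil$ such steps, $r_k$ therefore falls by $K_k\varepsilon/2$ or more per step until it is below $r^\sharp$. Hence $r_k\le r^\sharp+(T+1)K_k\hat x$ at all times. For small $K_k$, this gives $(\rho,r_k(t))\in P_{k+1}$ for all $t$.

Suppose that cell $m+1$ blocks on entire solutions for a sequence $K_k\to0$. Shift the blocking times to $0$ and take a diagonal subsequence. The limit is an entire solution of some $\Sigma_{k+1}(\rho')$, $\rho'\in P_{k+1}$, with $O_{m+1}\ge g_{m+1}$ at time $0$. This contradicts $(*_{k+1})$. So for small $K_k$ we always have $F_m=f_m$, and Claim 2 shows that $r_k$ is constant. Now $(*_{k+1})$ yields $(*_k)$.

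Finally, $(*_1)$ and Proposition 2.1 show that $X^*$ is the only entire solution. The Jacobian computation above and Lemma 1.3 finish the proof. ◁

**Remark 3.1:** For $|\omega|\le\pi$ and $c_j\le c<1$, the characteristic function of $G_j$ has modulus at most $(1+\gamma\omega^2)^{-1/2}$, where $\gamma=4(1-c)/(\pi c)^2$. For $L\ge2$, Fourier inversion gives

$$H\le\frac1{2\pi}\int_{\mathbb R}\frac{d\omega}{1+L\gamma\omega^2/2}=\frac{\pi c}{\sqrt{8L(1-c)}}.$$

## 4. Illustrative Examples

**Example 4.1 (a corridor with any number of ramps):** As in [6], take three-lane cells of 500 m and a time step of 15 s. All cells have $a_i=170$, $\delta_i=55$, $c_i=1/4$ and $f_i(z)=5z/11$ on $[0,55]$.

Unmetered cells have no capacity drop and $q_i=25$. In a metered cell, $q_m=27.5$, and $f_m$ decreases linearly from $25$ at $z=55$ to $\nu_m=22.5$ at $z=65$, after which it is constant. The set point is $\hat x=52.8$, so $\varphi_m=24>\nu_m$. The ramp limits are $b=1$ and $\bar r=8$. The upstream inflow is $18$, and a quarter of the traffic exits after each merge, so every approach carries the flow $18$.

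Condition (2.5) reads $K\le0.0683\ldots$, and we take $K=0.06$. In the units of the metered cell,

$$\sigma=3.5,\quad\Delta=7,\quad s(\hat x)=2,\quad\Gamma=4/7,\quad J=4,\quad B<48.4 .$$

An approach of four cells has $H=165\cdot3^8/4^{12}<0.0646$, so $HB<3.2<\sigma$. Thus the corridor is RGES for every $N$ when the metered cells are separated by 2 km. ◁

**Example 4.2 (the gain bound is optimal):** Let $v\in(0,1)$ and $(1-\sqrt{1-v})^2<K\le1$. We construct a one-cell freeway with $\ell=v$ that satisfies (S) but is not globally stable.

Take $\hat x=1$ and $b=v/4$. Let $f(z)=vz$ on $[0,1+\varepsilon]$, let $f$ decrease linearly to $v/2$ at $1+2\varepsilon$, and let it be constant thereafter. Take $c=1$, $q=\bar r$ and $a=q+2$, with $\bar r$ large and $\varepsilon$ small.

Suppose that $x>1+2\varepsilon$. The rate falls toward $b$, so $x$ eventually returns to $[0,1+2\varepsilon]$, and at that step $r<v/2$. Then $x$ keeps decreasing until a first time $t_1$ with $x\le1$. Put $e=x-1$. We have

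$$e(t_1)\in[-1,0],\qquad e(t_1+1)=(1-v-K)e(t_1)+r(t_1-1)-v,\qquad r(t_1-1)\in[v/4,v/2].$$

So the pair $(e(t_1),e(t_1+1))$ lies in a compact set that omits the origin and is independent of $\varepsilon$.

Until it becomes positive, $e$ obeys the invertible linear recursion with characteristic polynomial (3.1), whose roots are not real. Hence $e$ first becomes positive at a time $t$ with $t-t_1$ bounded, and $\max(e(t),-e(t-1))\ge\eta$ for some $\eta>0$. These bounds are independent of $\varepsilon$, and a large $\bar r$ is not reached in the meantime.

Choose $2\varepsilon<(1-v)\eta$. If $e(t)\le2\varepsilon$, then (C1) gives

$$e(t+1)\ge r(t)-v\ge(1-K)e(t)-(1-v)e(t-1)\ge(1-v)\eta>2\varepsilon .$$

In either case $x$ exceeds $1+2\varepsilon$ again. Breakdown therefore recurs forever. ◁

**Example 4.3 (spacing matters even without capacity drop):** Take two adjacent metered cells with $f_i(z)=\min(z,q_i)$, $c_i=1$, $a_i=2q_i$, $q_1=30$ and $q_2=31$. The set points are $20$ and $30$, the ramp ranges are $[10,25]$ and $[5,20]$, and $K_1=K_2=1$. Conditions (S) and (2.5) hold. With ramp priority ($d_2=0$), substitution verifies the following orbit of period five:

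| $t$ | 0 | 1 | 2 | 3 | 4 |
|---|---|---|---|---|---|
| $x_1$ | 19 | 24 | 24 | 19 | 14 |
| $r_1$ | 20 | 16 | 12 | 13 | 19 |
| $F_1$ | 15 | 16 | 17 | 18 | 14 |
| $x_2$ | 26 | 31 | 31 | 31 | 31 |
| $r_2$ | 16 | 15 | 14 | 13 | 12 |

◁

**Example 4.4 (small gains do not replace spacing):** For every approach length $L\ge1$, we give a freeway that satisfies (S) and (A) but breaks down recurrently for all sufficiently small equal gains $K$. For these gains, (2.7) is the only hypothesis of Theorem 2.2 that fails.

Cells $1$ and $m=n=L+2$ are metered. There are no other inflows, all $c_i=1/2$, and $d\equiv0$.

- For $j<m$, let $f_j(z)=\min(z/2,12)$ and $q_j=12$. Let $a_1=48L+200$, and $a_j=48$ for $1<j<m$.
- Let $f_m(z)=z/2$ up to $32.2$, decreasing linearly to $13$ at $40$ and constant thereafter. Let $q_m=20$ and $a_m=80$.
- The set points are $20$ and $32$, and the ramp ranges are $[8,11]$ and $[1,8]$.

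Put $Y=r_1+r_2$ and $W=\sum_i x_i$. Start from $r=(8,5)$, $x_m=41$ and $x_j=24$ for $j<m$. Then $x_m\le54$ for all $t$. Property (C4)(a) applies to cells $1,\dots,m-1$ with $h_j(w)=w/2$, and $r_1$ changes by $O(K)$ per step. Hence, at all times,

$$f_1\ge r_1-O(K),\qquad f_j\ge f_{j-1}-O(K)\quad(1<j<m). \tag{4.1}$$

All error terms refer to $K\to0$ with $L$ fixed. We show that every state with $r_1=8$, $r_2=5+O(K)$ and $x_m>40$ leads to another such state after a time of order $1/K$.

*Recovery.* While $x_m>39$, the rate $r_2$ falls by at least $7K$ per step. By (4.1), $r_1$ rises by at most $5K$. Since $W^+-W\le Y-13$ and $W$ is bounded, $x_m$ falls to $39$ or below within $O(K^{-1/2})$ steps. At that step cell $m$ does not block, and $D+r_2<f_m(39)<13.4$. By (4.1), all upstream cells are then in free flow.

As $K\to0$, the subsequent motion converges on finite intervals to a motion with rates frozen at $(8,5)$. In that motion $D$ decreases to $8$, so $x_m$ stays at most $39$ and tends to $26$. Thus free flow is restored within $o(1/K)$ steps, with $r=(8,5)+o(1)$.

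*Free flow.* The dynamics are now linear, with $x_j=2r_1+o(1)$ for $j<m$ and $x_m=2Y+o(1)$. In the slow time $\tau=2Kt$, the rates converge to the solution of $r_1'=10-r_1$, $r_2'=16-Y$. This solution is

$$r_1=10-2e^{-\tau},\qquad Y=16+(2\tau-3)e^{-\tau}.$$

Hence $Y$ first reaches the capacity $16.1$ at some $\tau_1\in(1.8,1.9)$. If $x_m$ stayed at most $32.3$, then $Y'\ge2e^{-\tau}-0.15-o(1)>0.1$ would hold on $[\tau_1,2]$. The cell would be overloaded for a time of order $1/K$, which is impossible. So $x_m$ exceeds $32.3$ at time $\tau_1+o(1)$. As $f_m(32.3)<16.1$, it exceeds $40$ after $O(1)$ further steps. At that moment $r_1<9.8$, $r_2>6.3$ and $Y>16$.

*Spillback.* Choose $C_0$ so that $D\ge r_1-C_0K$, by (4.1). While $Y\ge13+C_0K$, we have $x_m>40$ and $F_m=13$. Then $W^+=W+Y-13$ unless cell $1$ blocks, in which case $x_1>a_1-22$ and $W^+\ge W-13$. Thus $W\ge a_1-35$ after $O(1)$ steps, and this bound persists. It forces $x_1\ge111$.

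So $r_1$ falls by at least $91K$ per step until it reaches $8$, whereas $r_2$ falls by between $8K$ and $22K$ per step. Hence $r_1=8$ while still $r_2>5.8$. The rate $r_2$ then continues down to $5+O(K)$, with $x_m>40$. This closes the cycle. By Theorem 2.3, making $K_1$ sufficiently small relative to $K_2$ removes it. ◁

## 5. Conclusions

For overdamped ALINEA regulators with adequate approaches, global exponential stability is equivalent to the absence of congested equilibria. This reduces to one inequality per cell. Both qualifications matter: a larger gain can make one regulator cycle, and a short approach can make two regulators cycle together, however small their common gain is.

Several questions remain open. We have not shown that (A) is necessary. Inequality (2.7) is only sufficient, and it relies on the smoothing of congestion waves by the cell model, so it is not uniform under mesh refinement. Proportional terms, on-ramp queues and measurements at distant bottlenecks are not covered.

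## References

[1] H. Abouaïssa, M. Fliess and C. Join, "On ramp metering: towards a better understanding of ALINEA via model-free control", *International Journal of Control*, 90, 2017.

[2] C. F. Daganzo, "The cell transmission model: a dynamic representation of highway traffic consistent with the hydrodynamic theory", *Transportation Research Part B*, 28, 1994, 269–287.

[3] E. J. Davison, "Decentralized robust control of unknown systems using tuning regulators", *IEEE Transactions on Automatic Control*, 23, 1978.

[4] F. A. de Souza, *Impacts of Capacity Drop on Freeway Control*, Ph.D. thesis, University of California, Irvine, 2018.

[5] G. Gomes, R. Horowitz, A. A. Kurzhanskiy, P. Varaiya and J. Kwon, "Behavior of the cell transmission model and effectiveness of ramp metering", *Transportation Research Part C*, 16, 2008, 485–513.

[6] I. Karafyllis, M. Kontorinaki and M. Papageorgiou, "Global exponential stabilization of freeway models", *International Journal of Robust and Nonlinear Control*, 26, 2016, 1184–1210; arXiv:1408.5833.

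[7] I. Karafyllis, M. Kontorinaki and M. Papageorgiou, "Robust global adaptive exponential stabilization of discrete-time systems with application to freeway traffic control", arXiv:1509.00257.

[8] I. Karafyllis and M. Papageorgiou, "Stability results for simple traffic models under PI-regulator control", arXiv:1308.2505.

[9] M. Kontorinaki, I. Karafyllis and M. Papageorgiou, "Global exponential stabilisation of acyclic traffic networks", *International Journal of Control*, 92, 2019, 564–584.

[10] M. Papageorgiou, H. Hadj-Salem and J.-M. Blosseville, "ALINEA: a local feedback control law for on-ramp metering", *Transportation Research Record*, 1320, 1991, 58–64.

[11] I. Papamichail and M. Papageorgiou, "Traffic-responsive linked ramp-metering control", *IEEE Transactions on Intelligent Transportation Systems*, 9, 2008, 111–121.

[12] M. Schmitt, P. J. Goulart, A. Georghiou and J. Lygeros, "Flow-maximizing equilibria of the cell transmission model", *European Control Conference*, 2015, 2634–2639.

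[13] M. Schmitt, C. Ramesh and J. Lygeros, "Sufficient optimality conditions for distributed, non-predictive ramp metering in the monotonic cell transmission model", arXiv:1611.06766.

## Appendix

Cell indices are omitted when only one cell is involved.

**Proof of (C2):** Since $y\le q$, we have $e=[y-c(a-x)]_+$. If $F\ge y-\beta$, then $x^+\le x+c(a-x)-y+\beta$. Therefore

$$y-c(a-x^+)\le(1-c)\big(y-c(a-x)\big)+c\beta .$$

Otherwise $F=f(x)<y$, so $x<\theta$, where $\theta\le\delta$ solves $f(\theta)=y$. By (C1), $x^+\le\theta-y+c(a-\theta)$. Hence $y-c(a-x^+)\le(1-c)(y-c(a-\theta))\le0$. ◁

**Proof of (C3):** Apply (C2) to cell $j$ with $y=y_j+\varepsilon$ and $\beta=0$. The bounded sequence $e$ contracts and is defined for all negative times, so it vanishes. Thus $g_j\ge y_j+\varepsilon$, and by (2.3) cell $j-1$ is served at level $y_{j-1}+\varepsilon$. Repeat this for the other cells.

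If $O_i\equiv y_i$, cell $i$ does not block, and $x^+=x+y_i-F$. Let $\xi<\delta$ solve $f(\xi)=y_i$. For $x>\xi$ we have $F\ge\min(f(x),y_i+\varepsilon)>y_i$, and (C1) gives $\xi\le x^+<x$. For $x\le\xi$ we have $F=f(x)$ and $x\le x^+\le\xi$. Thus $|x-\xi|$ is non-increasing, and its decrement is bounded below when $x$ is bounded away from $\xi$. Boundedness in the past forces $x\equiv\xi$. Continue downstream. ◁

**Proof of (C4):** Define

$$h(w)=\max\big\{f(z')-f\big(z+f(z')-f(z)\big):\ 0\le z\le z'\le\delta,\ f(z')-f(z)\le w\big\}.$$

This function has the stated properties because $f$ is strictly increasing and 1-Lipschitz on $[0,\delta]$.

(a) Let $\xi\le\delta$ solve $f(\xi)=T$. If $x<\xi$, the inflow is at least $T$, so $x^+\ge x+w$. If $x\ge\xi$, (C1) gives $x^+\ge\xi$. In both cases $\tilde f(x^+)\ge T-h(w)$, whence $w^+\le h(w)+[T^+-T]_+$.

Suppose that the cell blocks. If $x\le\delta$, then $O>q$, so $T$ is maximal and $T^+\le T$. If $x>\delta$, then $x^+\ge\delta$ by (C1), so $w^+=0$.

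Next, every approach cell with $F=f(x)$ satisfies

$$\tilde f(x^+)\le\tilde f(x)+w. \tag{A.1}$$

Indeed, this is clear if $O$ or $\tilde f(x)$ is at least $\max\tilde f$. Otherwise $x^+-x\le O-f(x)\le w$, and $\tilde f$ is non-decreasing and 1-Lipschitz.

For $j>p$ we have $\Lambda_j=\Lambda_{j-1}+u_j$, so $T_j=\min(\bar f_j,\tilde f_{j-1}+u_j)$. If cell $j$ does not block, (A.1) for cell $j-1$ gives $T_j^+-T_j\le w_{j-1}$.

(b) Here $D\le\varphi_m-b<\Lambda_{m-1}$. By (A.1), $\min(D^+,\Lambda_{m-1})\le D$, so $D^+\le D$.

(c) For $j=p,p+1,\dots$ in turn, part (a) gives $\sup w_j\le h_j(\sup w_j)$. Hence $w_j\equiv0$. ◁

**Proof of (C5):** Put $P=O_m-\varphi_m$ and $e=\hat x-x$. Suppose that cell $m$ does not block and that $e^+\ge0$. Then $r^+\le r+Ke^+$ and $F_m\le f_m(x)$. Since $K+\kappa=\mu$,

$$V^+-(D^+-D)\le P+\mu e^+,\qquad e^+\le e-(\varphi_m-f_m(x))-P. \tag{A.2}$$

(a) If $e\ge0$, then $e^+\le(1-\ell)e-P=(1-\mu)^2e-P$. Therefore

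$$P+\mu e^+\le(1-\mu)\big(P+\mu(1-\mu)e\big)\le(1-\mu)V .$$

(b) In a calm state $P\le0$, cell $m$ does not block, and $F_m=f_m(x)$. By (C1), $x^+\le\hat x$. Now (C4)(b) and part (a) give $V^+\le0$.

If $x^+\le\hat x<x$, then cell $m$ does not block, by (C1). Moreover, (A.2) and (C1) give $P\le-e^+\le0$. Thus $D^+\le D$ by (C4)(b), and $V^+\le-(1-\mu)e^+\le0$.

(c) We have $O_m-f_m(x)\ge P+\ell e\ge V>0$ and $g_m(x)=q_m>f_m(x)$. So the inflow exceeds the outflow. ◁

**Proof of Claim 1:** By (C2), $g_m\ge\lambda$ at all times. For approach cells put $e_j=[\varphi_j+\sigma-g_j]_+$. Define $s_j=0$ when cell $j$ does not block. When it blocks, define

$$s_j=e_j\quad(j<m),\qquad s_m=[\varphi_{m-1}+\sigma+r-g_m]_+ .$$

By (2.3), $F_j\ge\min(f_j,\varphi_j+\sigma-s_{j+1})$. Hence (C2) gives

$$e_j^+\le(1-c_j)e_j+c_js_{j+1},\qquad p\le j<m. \tag{A.3}$$

*Step 1: if $e_j>0$, then $w_i=0$ for all $i=j,\dots,m-1$.* Let $e_j'=e_j$ if some $w_i$ with $i\ge j$ is positive, and let $e_j'=0$ otherwise. Note that $e_j>0$ implies $x_j>\delta_j$, and hence $w_j=0$. In particular, $e_{m-1}'\equiv0$.

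Let $j<m-1$ and suppose that $(e_j')^+>0$. Then $w_i^+>0$ for some $i>j$. By (C4)(a), this is impossible if $w_j,\dots,w_{m-1}$ all vanish. It is also impossible if cell $j+1$ blocks and $w_{j+1},\dots,w_{m-1}$ all vanish. Therefore $e_j=e_j'$ and $s_{j+1}\le e_{j+1}'$. So in all cases (A.3) gives

$$(e_j')^+\le(1-c_j)e_j'+c_je_{j+1}' .$$

On an entire solution, backward induction on $j$ yields $e_j'\equiv0$.

*Step 2: reduction to one interval.* Fix $t$. Let $t_0\le t$ be the last time at which all $e_j$ vanish, with $t_0=-\infty$ if there is none. Put $I=[t_0,t)$. Iterating (A.3) with $s_j\le e_j$ gives

$$e_p(t)\le\sum_{\tau\in I}\mathbb P(G_p+\dots+G_{m-1}=t-\tau)\,s_m(\tau)\le H\sum_{\tau\in I}s_m(\tau).$$

It remains to bound the last sum by $B$.

If $-\infty<t_0<t$, then $s_m(t_0)>0$, so cell $m$ blocks at time $t_0$. At all other times in $I$, Step 1 gives $w_{m-1}=0$. By (C5)(b), $I$ therefore consists of three consecutive, possibly empty, intervals:

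- on $I_1$, $x\le\hat x$ and the state is not calm;
- on $I_2$, $x>\hat x$;
- on $I_3$, the state is calm, so $s_m=0$.

*Step 3: the interval $I_1$.* Here $x$ increases, by (C5)(c). Let $E=q_m-\varphi_m$. A blocking step gives $\hat x-x^+\le(1-\ell)(\hat x-x)-E$, that is,

$$\hat x-x^++E/\ell\le(1-\ell)(\hat x-x+E/\ell).$$

By the definition of $J$, there are at most $J$ such steps. Each has $s_m\le s(\hat x)$.

*Step 4: the interval $I_2$.* Put $\rho=[r-(\bar r-\Delta)]_+\in[0,\Delta]$, and note that $\bar r-\Delta\ge b$. The sequence $\rho$ is non-increasing on $I_2$. At a blocking step,

$$x^+-\hat x\ge x-f_m(x)+g_m(x)-\hat x>0,\qquad \rho^+\le\rho,$$

and

$$s_m\le[\rho+\lambda-g_m(x)]_+\le\rho-\rho^++[\rho^++\lambda-g_m(x)]_+ .$$

The last term is convex in $\rho^+$. It vanishes at $\rho^+=0$ and equals $s(x)$ at $\rho^+=\Delta$. Hence it is at most

$$\frac{\rho^+}{\Delta}\,s(x)\le\frac{\rho^+}{\Delta}\,\Gamma(x^+-\hat x).$$

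If $\rho^+>0$, the regulator is not saturated, so $K(x^+-\hat x)=\rho-\rho^+$. Thus in all cases

$$s_m\le\rho-\rho^++\frac{\Gamma}{2K\Delta}\big(\rho^2-(\rho^+)^2\big).$$

Summing over the blocking steps of $I_2$ gives at most $\Delta+\Gamma\Delta/(2K)$. Together with Step 3, this proves $e_p(t)\le HB$. ◁

**Proof of Claim 2:** Write $y=y_{m-1}$. By (C4)(c), $w_{m-1}\equiv0$, so (C5)(b) applies at every step. We also use the following consequence of (C3): if cell $m$ does not block on a half-line $t\le t_2$, then the approach is constant there and $D=y$.

We first show that the state is always calm. Otherwise, by (C5)(b), one of the following two cases holds for all sufficiently negative $t$.

*Case 1: $x\le\hat x$ and $V>0$.* Then $x$ increases, and each blocking step increases it by at least $q_m-\varphi_m$. So there is no blocking in the remote past, and $D=y$ there. By (C5)(a), $0<V^+\le(1-\mu)V$ on a half-line. This contradicts the boundedness of $V$.

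*Case 2: $x>\hat x$.* Then $r$ is non-increasing and $F_m\ge\lambda$. If $r\equiv b$ on this half-line, the number of vehicles in cells $p,\dots,m$ falls by at least $\lambda-y-b>0$ at every step, which is impossible.

Hence $r>b$ in the remote past. By (2.4), $x-\hat x$ is summable there, so $x\to\hat x$ as $t\to-\infty$. By (C1), cell $m$ does not block in the remote past. There we have $D=y$ and $F_m=f_m(x)$, so (2.1) gives $r\to\varphi_m-y$ as $t\to-\infty$. By monotonicity, $r\le\varphi_m-y$. Hence $x^+<x$ whenever $x$ is slightly above $\hat x$. This contradicts the convergence of $x$ to $\hat x$ from above as $t\to-\infty$.

The state is therefore always calm. Cell $m$ never blocks, the approach is constant, and $D\equiv y$. Moreover, $r$ is non-decreasing, $r\le\varphi_m-y$ and $F_m=f_m(x)$.

If $r\equiv\bar r$, the argument for (C3) shows that $x$ is constant, with $f_m(x)=y+\bar r$. Otherwise $r<\bar r$ in the remote past, and $\hat x-x$ is summable there. As above, $r\to\varphi_m-y$ as $t\to-\infty$. Monotonicity then gives $r\equiv\varphi_m-y<\bar r$, and (2.4) gives $x\equiv\hat x$. ◁
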